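\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ee{\epsilon}
\def\Dd{\Delta}
\def\Om{\Omega}
\def\pp{\partial}
\def\TT{\mathbb{T}}
\def\cT{\mathcal{T}}

\begin{document}

\title[Hydrostatic Frictional Geostrophic Model]
{On the Global Well-posedness of the $3D$ Hydrostatic Frictional Geostrophic Model With Stable Stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we study the $3D$ planetary geostrophic model with Rayleigh friction and exact hydrostatic balance, in a horizontally periodic layer. Global regularity has been known only after adding hyper-diffusion or a friction on the vertical velocity. We show that stable stratification can replace both. Stably stratified data generate unique global strong solutions, for every positive friction coefficient and with no need of vertical diffusion, provided that the Coriolis parameter obeys an explicit bound. Without rotation, where the model is the hydrostatic Darcy system of porous media flow, there is no restriction at all on the size of the data or of the parameters. The proof rests on a Monge--Amp\`ere type identity, which shows that the kinetic energy is a Lyapunov functional. For arbitrary rotation, we prove that Salmon's non-hydrostatic model converges to the hydrostatic one at a linear rate, and we give a blow-up criterion that involves only finitely many vertical modes.
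\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

When a thin layer of fluid is driven slowly by buoyancy, its inertia may be neglected, and the horizontal pressure gradient is balanced by friction and by the Coriolis force. This leads to the hydrostatic frictional geostrophic model
\begin{align}
&\ee v+f_0v^\perp+\nabla P=0, \label{EQ-1}\\
&P_z=T, \label{EQ-2}\\
&\nabla\cdot v+w_z=0, \label{EQ-3}\\
&T_t+v\cdot\nabla T+wT_z=\kappa\Dd T+\kappa_vT_{zz}. \label{EQ-4}
\end{align}
The unknowns are the horizontal velocity $v=(v_1,v_2)$, the vertical velocity $w$, the pressure $P$ and the temperature $T$. They are functions of $(x,z,t)$, with $x=(x_1,x_2)$. The operators $\nabla$ and $\Dd$ act on $x$ only, and $v^\perp=(-v_2,v_1)$. The constant $\ee>0$ is the Rayleigh friction coefficient, $f_0\in\mathbb R$ is the Coriolis parameter, and $\kappa>0$ and $\kappa_v\geq0$ are the diffusivities. For $f_0\neq0$, system (\ref{EQ-1})--(\ref{EQ-4}) is the planetary geostrophic (PG) model with linear drag (cf.\ e.g., \cite{S98,SV97}). For $f_0=0$, it is Darcy's law for a fluid of variable density under the hydrostatic (Dupuit) approximation (cf.\ e.g., \cite{B72}).

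The mathematical study of the PG equations, under various friction and diffusion laws, was begun by Samelson--Temam--Wang \cite{STW98,STW00}; see also Bresch--Huck--Sy \cite{BHS02}. When the drag in (\ref{EQ-1}) is replaced by an eddy viscosity, global well-posedness and the existence of a finite-dimensional attractor were proved by Cao--Titi \cite{CT03}. When there is no friction, global weak solutions were constructed by Liu--Samelson--Wang \cite{LSW06}, who used that $w$ then contains only first derivatives of $T$. For the linear drag, global regularity has been obtained for two modified systems. Cao--Titi--Ziane \cite{CTZ04} added a fourth order horizontal diffusion to (\ref{EQ-4}). Cao--Titi \cite{CT10} treated Salmon's model, in which (\ref{EQ-2}) is replaced by
\begin{equation}
\delta w+P_z=T, \label{EQ-S}
\end{equation}
with $\delta>0$. The velocity is then as regular as the temperature. Both modifications also remove a conflict between the boundary conditions at side walls. The estimates in these works degenerate when the added term tends to zero. To our knowledge, the existence of global strong solutions of system (\ref{EQ-1})--(\ref{EQ-4}) itself for large data has remained open, even without side walls and without rotation.

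The obstacle is that (\ref{EQ-1})--(\ref{EQ-3}) give
\[
w_{zz}=\frac{\ee}{\ee^2+f_0^2}\,\Dd T.
\]
Thus $wT_z$ contains as many horizontal derivatives as the diffusion, and (\ref{EQ-4}) is a quasilinear equation which is nonlocal in $z$. If $T_z$ is sufficiently negative, the equation is backward parabolic (see Remark \ref{R-ill}), so some condition on the stratification is necessary. If $T_z\geq0$, it behaves like a strongly coupled parabolic system in the variables $(x,t)$, with quadratic growth in the gradient. The bounds given by the maximum principle and by the $L^2$ estimate for $T$ are not enough to apply the regularity theory of such systems.

We consider system (\ref{EQ-1})--(\ref{EQ-4}) in the layer $0\leq z\leq H$, heated from above, with the boundary conditions
\begin{equation}\label{BC}
\begin{split}
&w|_{z=0,H}=0,\qquad T|_{z=0}=0,\qquad T|_{z=H}=\Theta,\\
&v,\ w,\ P,\ T\ \text{are periodic in $x_1$ and $x_2$ with period $1$},
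\end{split}
\end{equation}
where $\Theta>0$ is a constant. We show that the condition $T_z\geq0$ is preserved in time, and that sufficiently regular data satisfying it generate unique global strong solutions whenever
\begin{equation}
\frac{|f_0|\,\Theta H}{\ee^2+f_0^2}<2\pi\kappa. \label{ROT}
\end{equation}
This condition is void for $f_0=0$. It does not restrict the number $\ee\Theta H/(\kappa(\ee^2+f_0^2))$, which measures the quasilinear term against the diffusion. It is also not needed for flows that are independent of $x_2$. For general three-dimensional data violating (\ref{ROT}), which is the situation in the mid-latitude ocean, we do not prove global regularity. In that range we obtain local well-posedness, global well-posedness for small kinetic energy, and a blow-up criterion.

Let us describe the mechanism. By (\ref{EQ-2}), equation (\ref{EQ-4}) has the form $T_zw+(P_t)_z=\cdots$. This has the shape of (\ref{EQ-S}), with $T_z$ as the friction coefficient. For a constant coefficient, Cao--Lin--Titi \cite{CLT20} showed that such a term gives horizontal dissipation when it is tested against $w$ and its derivatives, and we use this technique. Here the coefficient is an unknown which may vanish, and the same test produces a cubic term of critical size. Our main observation is that, after integrating by parts in all three variables, the frictional part of the cubic term equals the integral of $T_z$ times a Hessian determinant. It is then dominated pointwise by $T_zw^2$. As a result the kinetic energy decreases, and we obtain a scale-invariant bound with no smallness assumption. A related monotonicity for a single layer, namely that of the Dirichlet integral for Boussinesq's groundwater equation, can be found in Alazard--Bresch \cite{AB20}. For the two-dimensional non-hydrostatic porous media equation, the dissipation of the velocity by a stable stratification has been used near equilibrium by Park \cite{P24} and by Banihashemi--Mohammadkhani--Nguyen \cite{BMN26}. To pass from the scale-invariant bound to regularity, we use the perturbation argument of Meyers \cite{M63}.

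Section \ref{S-2} contains the notation, the cubic identities and some linear estimates. In section \ref{S-3} we prove local well-posedness, uniformly in the parameter $\delta$ of (\ref{EQ-S}), and the persistence of stable stratification. Section \ref{S-4} is devoted to the main result, Theorem \ref{T-MAIN}. In section \ref{S-5} we let $\delta\to0$ in Salmon's model. The blow-up criterion for arbitrary rotation is given in section \ref{S-6}.

\section{Preliminaries}\label{S-2}

Let $\TT^2=\mathbb R^2/\mathbb Z^2$ and $\Om=\TT^2\times(\mathbb R/2H\mathbb Z)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Om)$. Other norms are also taken over $\Om$ unless a domain is indicated. We set
\[
\pp_i=\pp_{x_i},\qquad \nabla^\perp=(-\pp_2,\pp_1),\qquad D=(\nabla,\pp_z),\qquad \{\phi,\psi\}=\nabla^\perp\phi\cdot\nabla\psi.
\]
The words even and odd always refer to the variable $z$. For a function $\phi$ on $\Om$, we denote by
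\[
|\phi|_z=\Big(\int_{-H}^H|\phi(\cdot,z)|^2dz\Big)^{1/2}
\]
its vertical $L^2$ norm, which is a function on $\TT^2$. If $\phi$ has zero vertical mean, $\pp_z^{-1}\phi$ is its primitive with zero vertical mean. For such $\phi$ one has
\begin{equation}
\sup_z|\phi|\leq C|\phi_z|_z,\qquad |\phi|_z\leq\frac H\pi|\phi_z|_z. \label{POIN}
\end{equation}
The letter $C$ denotes constants which may depend on $\ee,f_0,\kappa,\kappa_v,\Theta,H$ and on the exponents involved, but never on $\delta\in[0,1]$. We often use that $\|\nabla\phi\|\leq C\|\nabla^2\phi\|=C\|\Dd\phi\|$.

\begin{lemma}\label{L-ineq}
For functions on $\Om$, and multi-indices with $|\alpha|+|\beta|=j$,
\begin{align}
&\big\|\,|\phi|_z\big\|_{L^4(\TT^2)}^2\leq\int_{-H}^H\|\phi(\cdot,z)\|_{L^4(\TT^2)}^2dz\leq C\|\phi\|\big(\|\phi\|+\|\nabla\phi\|\big), \label{LADY}\\
&\|D^\alpha\phi\,D^\beta\psi\|\leq C\big(\|\phi\|_{L^\infty}\|\psi\|_{H^j}+\|\psi\|_{L^\infty}\|\phi\|_{H^j}\big), \label{MOSER}\\
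&\|\phi\|_{L^\infty}\leq C\big(\|\phi\|_{H^1}+\|\nabla\phi\|_{H^1}\big). \label{EMB}
\end{align}
For functions on $\TT^2$, and $2\leq r\leq3$,
\begin{equation}
\|\nabla\phi\|_{L^{2r}(\TT^2)}^2\leq C\|\phi\|_{L^\infty(\TT^2)}\|\Dd\phi\|_{L^r(\TT^2)}. \label{GN}
\end{equation}
\end{lemma}

\begin{proof}
Inequality (\ref{LADY}) follows from Minkowski's inequality and the two-dimensional Ladyzhenskaya inequality. Inequality (\ref{MOSER}) is Moser's product estimate \cite{M84}. Inequality (\ref{GN}) combines the Gagliardo--Nirenberg inequality \cite{N59} with the Calder\'on--Zygmund estimate. Finally, (\ref{EMB}) follows by applying the Cauchy--Schwarz inequality to the Fourier series of $\phi$, since
\[
\sum_{k\in\mathbb Z^2}\sum_{n\in\mathbb Z}\frac1{(1+|k|^2)(1+|k|^2+n^2)}\leq C\sum_{k\in\mathbb Z^2}(1+|k|^2)^{-3/2}<\infty. \qedhere
\]
\end{proof}

The next lemma is the algebraic basis of the paper.

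\begin{lemma}\label{L-cubic}
Assume that $M,M_z\in H^4(\Om)$, and let $p=M_z$ and $\theta=M_{zz}$. Then
\begin{align}
\int_\Om\Dd M\,\nabla p\cdot\nabla\theta&=\frac23\int_\Om\theta_z\det\nabla^2M, \label{ID-1}\\
\int_\Om\Dd M\,\{p,\theta\}&=-2\int_\Om\theta J,\qquad J:=\sum_{i=1}^2\{\pp_iM,\pp_ip\}. \label{ID-2}
\end{align}
Moreover, $\det\nabla^2M$ and $J$ have zero mean over $\TT^2$ for every $z$, and
\begin{equation}
\|J\|_{L^1}\leq\frac12\|\Dd M\|\,\|\Dd p\|. \label{ID-3}
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $M$ is smooth. Both $\det\nabla^2M=\{\pp_1M,\pp_2M\}$ and $J$ are sums of Jacobians, so they have zero horizontal mean.

Consider the trilinear form
\begin{align*}
\langle\phi,\psi,\chi\rangle&:=\int_\Om\big(\pp_1^2\phi\,\pp_2^2\psi+\pp_2^2\phi\,\pp_1^2\psi-2\pp_1\pp_2\phi\,\pp_1\pp_2\psi\big)\chi\\
&\phantom{:}=-\int_\Om\big(\Dd\phi\,\nabla\psi-\nabla^2\phi\,\nabla\psi\big)\cdot\nabla\chi .
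\end{align*}
The second expression holds because the matrix $\Dd\phi\,I-\nabla^2\phi$ is divergence free. The first expression is symmetric in $(\phi,\psi)$ and the second in $(\psi,\chi)$, so the form is symmetric in all three arguments. Since $\int_\Om\nabla^2p\,\nabla p\cdot\nabla p=-\frac12\int_\Om\Dd p\,|\nabla p|^2$, we have $\langle p,p,p\rangle=-\frac32\int_\Om\Dd p\,|\nabla p|^2$. Hence
\[
\int_\Om\Dd M\,\nabla p\cdot\nabla\theta=\frac12\int_\Om\Dd M\,\pp_z|\nabla p|^2=-\frac12\int_\Om\Dd p\,|\nabla p|^2=\frac13\langle M_z,M_z,M_z\rangle.
\]
Integrating by parts twice in $z$ and using the symmetry, we find
\[
\langle M_z,M_z,M_z\rangle=-2\langle M,M_z,M_{zz}\rangle=\langle M,M,M_{zzz}\rangle=2\int_\Om\theta_z\det\nabla^2M.
\]
This proves (\ref{ID-1}).

Next, the form $[\phi,\psi,\chi]:=\int_\Om\{\phi,\psi\}\chi$ is antisymmetric in all three arguments. Applying the Leibniz rule to $\Dd\{M,p\}$ gives
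\[
[M,p,\Dd\theta]=[\Dd M,p,\theta]+[M,\Dd p,\theta]+2\int_\Om\theta J.
\]
On the other hand, an integration by parts in $z$ gives
\[
[M,p,\Dd\theta]=-[p,p,\Dd p]-[M,\theta,\Dd p]=[M,\Dd p,\theta].
\]
Subtracting, we obtain (\ref{ID-2}).

Finally, let $\sigma(\phi)=(\pp_1^2\phi-\pp_2^2\phi,\,2\pp_1\pp_2\phi)$. Then $J=\frac12\sigma(M)^\perp\cdot\sigma(p)$, and $\|\sigma(\phi)\|=\|\Dd\phi\|$ by Parseval's identity. This yields (\ref{ID-3}).
\end{proof}

We also need maximal regularity for the heat equation with a constant close to one. For a time interval $I$, let $Y_r(I)$ be the space with the norm $\|\phi\|_{Y_r(I)}=\big\|\,|\phi|_z\big\|_{L^r(I\times\TT^2)}$.

\begin{lemma}\label{L-heat}
Let $\lambda>0$, $2\leq r\leq3$, $\frac1q=\frac1r-\frac14$ and $I=(t_0,t_1)$. The solution of
\[
\phi_t-\lambda\Dd\phi-\kappa_v\phi_{zz}=h,\qquad\phi(t_0)=0,
\]
satisfies
\[
\lambda\|\Dd\phi\|_{Y_r(I)}\leq c_r\|h\|_{Y_r(I)},\qquad\|\nabla\phi\|_{Y_q(I)}\leq C\|h\|_{Y_r(I)}.
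\]
The constants may depend on $\lambda$ but not on $I$, and $c_r\to1$ as $r\to2$.
\end{lemma}

\begin{proof}
Extend $h$ by zero, and regard it as a function on $\mathbb R\times\TT^2$ with values in $L^2(-H,H)$. Let $\mathcal G_t$ be the kernel of $e^{t\lambda\Dd}$ on $\TT^2$, and let $\varrho=|t|^{1/2}+\mathrm{dist}(x,0)$. The map $h\mapsto\lambda\Dd\phi$ is the convolution with the operator-valued kernel $\lambda1_{t>0}\,\Dd\mathcal G_t(x)\,e^{t\kappa_v\pp_z^2}$. By Plancherel's theorem its norm on $Y_2$ is at most $1$. The operators $e^{t\kappa_v\pp_z^2}$ and $t\pp_te^{t\kappa_v\pp_z^2}$ have norm at most $1$. Hence the kernel, its gradient and its time derivative are bounded by $C\varrho^{-4}$, $C\varrho^{-5}$ and $C\varrho^{-6}$, respectively. It therefore satisfies H\"ormander's condition for the parabolic distance.

A Hilbert space valued convolution operator which is bounded on $L^2$ and satisfies this condition is bounded on $L^r$ for $1<r<\infty$; see \cite{BCP62} and \cite[Chapter I]{St93}. So the map is bounded on $Y_3$, and the Riesz--Thorin theorem allows us to take $c_r=c_3^{\,3-6/r}$.

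For the second estimate, note that $|\nabla\phi|_z\leq C\varrho^{-3}*|h|_z$ and that $\varrho^{-3}$ belongs to weak $L^{4/3}(\mathbb R\times\TT^2)$. The weak Young inequality concludes the proof.
\end{proof}

\section{Well-posedness of system (\ref{EQ-1})--(\ref{EQ-4})}\label{S-3}

For use in section \ref{S-5}, we allow (\ref{EQ-S}) in place of (\ref{EQ-2}), with $0\leq\delta\leq1$. The hydrostatic model is the case $\delta=0$.

\subsection{Reformulation of The Problem}
Let
\[
\Gamma=\frac\Theta H,\qquad a=\frac{\ee}{\ee^2+f_0^2},\qquad b=\frac{f_0}{\ee^2+f_0^2},\qquad\theta=T-\Gamma z,\qquad p=P-\frac{\Gamma z^2}2.
\]
As in \cite{CLT20}, we extend $\theta$ and $w$ as odd functions, and $v$ and $p$ as even functions, and we work on $\Om$. The restriction to $0\leq z\leq H$ of a solution with these symmetries satisfies (\ref{BC}).

Equation (\ref{EQ-1}) gives $v=-a\nabla p+b\nabla^\perp p$, and then (\ref{EQ-3}) gives $w_z=a\Dd p$. So the vertical mean of $p$ is harmonic on $\TT^2$, and we may take it to be zero. Therefore $p=M_z$ for an odd function $M$, and the problem becomes
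\begin{equation}
\theta_t+v\cdot\nabla\theta+wN=\kappa\Dd\theta+\kappa_v\theta_{zz},\qquad\theta|_{t=0}=\theta_0, \label{TH}
\end{equation}
for the odd unknown $\theta$, where
\begin{equation}\label{DEF}
\begin{split}
&M=(\pp_z^2+a\delta\Dd)^{-1}\theta,\qquad p=M_z,\qquad N=\Gamma+\theta_z,\\
&v=-a\nabla p+b\nabla^\perp p,\qquad w=a\Dd M.
\end{split}
\end{equation}
Note that $N=T_z$, and that $\theta,M,p,v,w$ all have zero vertical mean. We call $\theta$ \emph{stably stratified} if $N\geq0$.

\begin{remark}\label{R-ill}
For $\delta=0$, the linearization of (\ref{TH}) about $\theta=0$ has the modes $e^{ik\cdot x}\sin(\pi z/H)$, with growth rates
\[
-\Big(\kappa+\frac{a\Theta H}{\pi^2}\Big)|k|^2-\frac{\kappa_v\pi^2}{H^2}.
\]
If the layer were heated from below, with $\Theta<-\pi^2\kappa/(aH)$, these rates would be unbounded above. The linearized problem would then be ill-posed in every Sobolev space.
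\end{remark}

\subsection{Local Well-posedness}
For an integer $s\geq0$ and an odd function $\theta$, define
\begin{align*}
E_s(\theta)&=\|\pp_z^s\theta\|^2+\sum_{i=1}^2(\pp_i^s\theta,\pp_i^s\Dd M)\\
&=\|\pp_z^s\theta\|^2+\sum_{i=1}^2\Big(\|\pp_i^s\nabla p\|^2+a\delta\|\pp_i^s\Dd M\|^2\Big),\\
G_s(\theta)&=E_s(\pp_1\theta)+E_s(\pp_2\theta).
\end{align*}
Let $X^s_\delta$ be the space of odd functions with the norm $E_s^{1/2}$. Denote by $(k,\zeta)$ the wave vector, so that $|\zeta|\geq\pi/H$. Considering separately $|k|\leq|\zeta|$ and $|k|\geq|\zeta|$, we see that the Fourier weight of $E_s$ is comparable to
\[
(|k|^2+\zeta^2)^s\Big(1+\frac{|k|^2}{\zeta^2+a\delta|k|^2}\Big),
\]
uniformly in $\delta$. In particular,
\begin{equation}
\|\theta\|_{H^s}^2+\|p\|_{H^{s+1}}^2\leq CE_s(\theta)\leq C'\|\pp_z^{-1}\theta\|_{H^{s+1}}^2. \label{EQUIV}
\end{equation}
Thus $\theta\in X^s_0$ means that the temperature and the horizontal velocity belong to $H^s(\Om)$. Every odd function in $H^{s+1}(\Om)$ is in $X^s_0$. We also set
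\[
L(\theta)=1+\|D\theta\|_{L^\infty}+\|D^2p\|_{L^\infty},\qquad N_*=\frac{\kappa\pi^2}{2aH^2}.
\]
By (\ref{POIN}), we have $|v|+|Dv|+|w|+|w_z|+|N|\leq CL$. By (\ref{EQUIV}), we have $L^2\leq C(1+E_3)$.

\begin{definition}
Let $s\geq3$ be an integer and let $\theta_0\in X^s_\delta$. A strong solution of system (\ref{TH})--(\ref{DEF}) on $[0,\cT]$ is a function $\theta$ such that

(i) $\theta\in C([0,\cT];X^s_\delta)$ and $\nabla\theta\in L^2(0,\cT;X^s_\delta)$;

(ii) equation (\ref{TH}) holds in $L^2(0,\cT;L^2)$, and $\theta(0)=\theta_0$.
\end{definition}

\begin{theorem}\label{T-LOC}
Let $s\geq3$, $0\leq\delta\leq1$ and $f_0\in\mathbb R$. Assume that $E_s(\theta_0)\leq R$ and $\Gamma+\pp_z\theta_0\geq-N_*/2$. Then there is $\tau>0$, depending on $R$ and $s$ but not on $\delta$, such that system (\ref{TH})--(\ref{DEF}) has a unique strong solution on $[0,\tau]$. This solution satisfies $N\geq-N_*$, and it depends continuously on the data in the sense of (\ref{STAB}) below.
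\end{theorem}

The proof occupies the next three subsections.

\subsubsection{A priori estimates}
We claim that a strong solution with $N\geq-N_*$ satisfies
\begin{equation}
\frac{dE_s}{dt}+\frac\kappa2G_s\leq CL^2E_s. \label{TAME}
\end{equation}
Let $F=v\cdot\nabla\theta+wN$ and $W_i=\pp_i^s\Dd M$. Observe that $\sum_i\|\pp_zW_i\|^2\leq G_s$. Since $E_s$ is given by a Fourier weight, the vertical diffusion has a good sign, and
\[
\frac12\frac{dE_s}{dt}+\kappa G_s\leq-(\pp_z^sF,\pp_z^s\theta)-\sum_{i=1}^2(\pp_i^sF,W_i).
\]
By the Leibniz rule and (\ref{EQ-3}),
\begin{equation}
(\pp_z^sF,\pp_z^s\theta)=\sum_{j=1}^s\binom sj\big(\pp_z^jv\cdot\nabla\pp_z^{s-j}\theta+\pp_z^jw\,\pp_z^{s-j}N,\;\pp_z^s\theta\big). \label{VERT}
\end{equation}
We apply (\ref{MOSER}), with $s-1$ derivatives, to the pairs $(v_z,\nabla\theta)$ and $(w_z,\theta_z)$. It follows that (\ref{VERT}) is bounded in absolute value by $CLE_s$.

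In $(\pp_i^sF,W_i)$ we substitute $\pp_i^s\theta=\pp_z\pp_i^sp+a\delta W_i$ in the term $v\cdot\nabla\pp_i^s\theta$. We then integrate by parts in $z$, both there and in the terms containing $\pp_i^j\theta_z$ with $j\geq1$. This gives
\begin{equation}\label{HOR}
\begin{split}
(\pp_i^sF,W_i)={}&a(NW_i,W_i)-\big(\nabla\pp_i^sp,\pp_z(vW_i)\big)-\frac{a\delta}2(\nabla\cdot v,W_i^2)\\
&+\sum_{j=1}^s\binom sj\Big[\big(\pp_i^jv\cdot\nabla\pp_i^{s-j}\theta,W_i\big)-\big(\pp_i^j\theta,\pp_z(W_i\,\pp_i^{s-j}w)\big)\Big].
\end{split}
\end{equation}
By (\ref{POIN}) and the choice of $N_*$,
\[
-a\sum_{i=1}^2(NW_i,W_i)\leq\frac{aN_*H^2}{\pi^2}\sum_{i=1}^2\|\pp_zW_i\|^2\leq\frac\kappa2G_s.
\]
The second term of (\ref{HOR}) is bounded by $CLE_s^{1/2}G_s^{1/2}$, and the third by $CLE_s$. For the sum we apply (\ref{MOSER}) to the pairs $(\pp_iv,\nabla\theta)$, $(\pp_i\theta,w)$ and $(\pp_i\theta,w_z)$, which gives the bound $CLE_s^{1/2}G_s^{1/2}$. Young's inequality now yields (\ref{TAME}).

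To justify this computation for a strong solution, we first mollify the equation in space. The only term that needs care is the transport term in the equation for $\pp_z^s\theta$. The velocity belongs to $L^2(0,\cT;H^3)\subset L^2(0,\cT;W^{1,\infty})$. Hence, by Friedrichs' lemma (cf.\ \cite{DL89}), the commutator of this term with the mollifier tends to zero in $L^1(0,\cT;L^2)$. The same argument, applied to the difference of two mollifications, shows that a solution with $\theta_0\in X^s_\delta$, $E_s\in L^\infty(0,\cT)$ and $G_s\in L^1(0,\cT)$ is continuous with values in $X^s_\delta$.

\subsubsection{Galerkin approximating system}
Let $\Pi_n$ be the projection onto the Fourier modes with $|k|+|\zeta|\leq n$. Let $\theta^n=\Pi_n\theta^n$ be the odd solution of the system of ordinary differential equations
\[
\pp_t\theta^n+\Pi_n\big(v^n\cdot\nabla\theta^n+w^nN^n\big)=\kappa\Dd\theta^n+\kappa_v\pp_z^2\theta^n,\qquad\theta^n(0)=\Pi_n\theta_0,
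\]
where $v^n,w^n,N^n$ are given by (\ref{DEF}). For large $n$ we have $N^n(0)\geq-3N_*/4$.

As long as $N^n\geq-N_*$, estimate (\ref{TAME}) holds for $\theta^n$, and its right-hand side is at most $C(1+E_s)E_s$. Hence $E_s(\theta^n)\leq2R$ up to a time depending only on $R$ and $s$. The equation then gives $\|\pp_t\theta^n\|\leq C(R)$. Interpolating between $L^2$ and $H^3$, we get
\[
\|N^n(t)-N^n(0)\|_{L^\infty}\leq C\|\theta^n(t)-\theta^n(0)\|_{H^{11/4}}\leq C(R)\,t^{1/12}.
\]
Therefore $N^n\geq-N_*$ on an interval $[0,\tau]$ independent of $n$ and $\delta$. On this interval $\sup E_s(\theta^n)$ and $\int G_s(\theta^n)\,dt$ are uniformly bounded. By the Aubin--Lions lemma \cite{Si87}, a subsequence converges in $C([0,\tau];H^2)$. This is enough to pass to the limit in the equation, and the limit is a strong solution with $N\geq-N_*$.

\subsubsection{Uniqueness and continuous dependence}
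Let $\theta^{(1)}$ be a strong solution with $N^{(1)}\geq-N_*$. Let $\theta^{(2)}\in C([0,\cT];H^2)$ be odd, with $p^{(2)}\in C([0,\cT];H^4)$. Assume that $\theta^{(2)}$ solves (\ref{TH})--(\ref{DEF}) with an additional source $Q\in L^2(0,\cT;L^2)$. The difference $\tilde\theta=\theta^{(1)}-\theta^{(2)}$ satisfies
\[
\tilde\theta_t+v^{(2)}\cdot\nabla\tilde\theta+w^{(2)}\tilde\theta_z+\tilde v\cdot\nabla\theta^{(1)}+aN^{(1)}\tilde W=\kappa\Dd\tilde\theta+\kappa_v\tilde\theta_{zz}-Q,
\]
where $\tilde W=\Dd\tilde M$. We test this equation with $\tilde\theta+2\tilde W$. As before, $-2a(N^{(1)}\tilde W,\tilde W)\leq\frac\kappa2G_0(\tilde\theta)$. The transport terms are orthogonal to $\tilde\theta$, and
\begin{align*}
\big(v^{(2)}\cdot\nabla\tilde\theta+w^{(2)}\tilde\theta_z,\tilde W\big)={}&-\big(\nabla\tilde p,\pp_z(v^{(2)}\tilde W)\big)-\frac{a\delta}2\big(\nabla\cdot v^{(2)},\tilde W^2\big)\\
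&-\big(\tilde\theta,\pp_z(w^{(2)}\tilde W)\big).
\end{align*}
These terms and the remaining ones are estimated by the Cauchy--Schwarz inequality, using
\[
\|\tilde\theta\|^2+\|\nabla\tilde p\|^2+a\delta\|\tilde W\|^2\leq E_0(\tilde\theta),\qquad\|\tilde W\|^2+\|\tilde W_z\|^2\leq CG_0(\tilde\theta).
\]
We arrive at
\begin{equation}
\frac d{dt}E_0(\tilde\theta)+\frac\kappa2G_0(\tilde\theta)\leq C\Big(L(\theta^{(1)})^2+\|D^2p^{(2)}\|_{L^\infty}^2\Big)E_0(\tilde\theta)+C\|Q\|^2. \label{STAB}
\end{equation}
For $Q=0$, Gronwall's inequality gives uniqueness and continuous dependence in $X^0_\delta$. The proof of Theorem \ref{T-LOC} is complete.

\subsection{Persistence of Stable Stratification}
Let $\delta=0$, so that $\theta=p_z$. We expand
\[
p(x,z,t)=\sum_{n\geq1}p_n(x,t)\cos\frac{n\pi z}H,
\]
and we introduce the operator
\[
\mathcal L=\pp_t+v\cdot\nabla+w\pp_z-\kappa\Dd-\kappa_v\pp_z^2.
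\]

\begin{proposition}\label{P-STRAT}
Let $\delta=0$ and $f_0\in\mathbb R$. A strong solution with stably stratified data remains stably stratified. Moreover,
\begin{equation}
0\leq\theta+\Gamma z\leq\Theta\ \text{ for }0\leq z\leq H,\qquad\int_{-H}^HN\,dz=2\Theta,\qquad|p_n|\leq\frac{2\Theta H}{\pi^2n^2}. \label{BDS}
\end{equation}
In particular, $|\theta|+|p|\leq C$.
\end{proposition}

\begin{proof}
We have $v_z=-a\nabla\theta+b\nabla^\perp\theta$, so $v_z\cdot\nabla\theta=-a|\nabla\theta|^2$. Differentiating (\ref{TH}) in $z$, we get
\begin{equation}
\mathcal LN=-aN\Dd p+a|\nabla\theta|^2. \label{EQN}
\end{equation}
Let $N_-=\max(-N,0)$. Testing (\ref{EQN}) with $-N_-$ gives
\[
\frac d{dt}\|N_-\|^2\leq2a\|\Dd p\|_{L^\infty}\|N_-\|^2,
\]
and hence $N_-=0$. The first two statements in (\ref{BDS}) follow, because $\theta$ vanishes at $z=0$ and $z=\pm H$. The third follows from
\[
p_n=-\frac H{\pi^2n^2}\int_{-H}^HN\cos\frac{n\pi z}H\,dz. \qedhere
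\]
\end{proof}

By Theorem \ref{T-LOC} and Proposition \ref{P-STRAT}, stably stratified data in $X_0^s$ generate a unique strong solution on a maximal interval $[0,\cT^*)$. By (\ref{TAME}),
\begin{equation}
\cT^*<\infty\quad\Longrightarrow\quad\int_0^{\cT^*}L^2\,dt=\infty. \label{BKM}
\end{equation}

\section{Global Well-posedness of system (\ref{EQ-1})--(\ref{EQ-4})}\label{S-4}

Throughout this section $\delta=0$. Our main result is the following.

\begin{theorem}\label{T-MAIN}
Let $\ee,\kappa,\Theta,H>0$ and $\kappa_v\geq0$, and let $s\geq3$ be an integer. Let $\theta_0\in X^s_0$ be stably stratified. Assume either that (\ref{ROT}) holds, or that $\theta_0$ is independent of $x_2$. Then, for every $\cT>0$, system (\ref{TH})--(\ref{DEF}) has a unique strong solution on $[0,\cT]$. The solution is stably stratified and depends continuously on the data in the sense of (\ref{STAB}). Moreover,
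\begin{equation}
\|v(t)\|\leq e^{-4\pi^2\kappa_0t}\|v(0)\|, \label{DECAY}
\end{equation}
where $\kappa_0=\kappa-\frac{|b|\Theta H}{2\pi}>0$ in the first case, and $\kappa_0=\kappa$ in the second.
\end{theorem}

In section 4.1 we show that $\Dd p$ is square integrable in space and time. In sections 4.2--4.4 we prove that this bound is sufficient for regularity, whatever the rotation:

\begin{proposition}\label{P-CONT}
Let $f_0\in\mathbb R$, $s\geq3$, and let $\theta_0\in X^s_0$ be stably stratified. If $\cT^*<\infty$, then $\int_0^{\cT^*}\|\Dd p\|^2dt=\infty$.
\end{proposition}

\subsection{The Kinetic Energy Identity}
Note that $|v|^2=(a^2+b^2)|\nabla p|^2$, so $\|\nabla p\|^2$ is a constant multiple of the kinetic energy.

\begin{proposition}\label{P-KE}
Every strong solution satisfies
\begin{equation}\label{KE}
\begin{split}
\frac12\frac d{dt}\|\nabla p\|^2&+\kappa\|\Dd p\|^2+\kappa_v\|\nabla\theta\|^2\\
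&+\frac a3\int_\Om N\Big(2(\Dd M)^2+|\nabla^2M|^2\Big)=2b\int_\Om\theta J,
\end{split}
\end{equation}
with $J$ as in (\ref{ID-2}).
\end{proposition}

\begin{proof}
We test (\ref{TH}) with $\Dd M=w/a$ and use $\theta=M_{zz}$. This gives
\begin{equation}
\frac12\frac d{dt}\|\nabla p\|^2+\kappa\|\Dd p\|^2+\kappa_v\|\nabla\theta\|^2+a\int_\Om N(\Dd M)^2=-(v\cdot\nabla\theta,\Dd M). \label{KE0}
\end{equation}
By Lemma \ref{L-cubic}, the right-hand side equals
\[
a\int_\Om\Dd M\,\nabla p\cdot\nabla\theta-b\int_\Om\Dd M\,\{p,\theta\}=\frac{2a}3\int_\Om N\det\nabla^2M+2b\int_\Om\theta J.
\]
Here we replaced $\theta_z$ by $N$, since $\det\nabla^2M$ has zero mean. It remains to use $2\det\nabla^2M=(\Dd M)^2-|\nabla^2M|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-MAIN}, assuming Proposition \ref{P-CONT}]
By (\ref{BDS}) and oddness, for each $z$ the function $\theta(\cdot,z,t)$ takes its values in an interval of length $\Theta$. Since $J$ has zero horizontal mean, we may subtract the midpoint of this interval from $\theta$. Then (\ref{ID-3}) and (\ref{POIN}) give
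\[
\Big|2b\int_\Om\theta J\Big|\leq|b|\Theta\|J\|_{L^1}\leq\frac{|b|\Theta H}{2\pi}\|\Dd p\|^2.
\]
If $\theta_0$ is independent of $x_2$, then so is $\theta$, by uniqueness, and $J=0$. In both cases, (\ref{KE}) and $N\geq0$ imply
\[
\frac12\frac d{dt}\|\nabla p\|^2+\kappa_0\|\Dd p\|^2\leq0\quad\text{on }[0,\cT^*).
\]
Thus $\int_0^{\cT^*}\|\Dd p\|^2dt<\infty$, and $\cT^*=\infty$ by Proposition \ref{P-CONT}. Since $\|\Dd p\|\geq2\pi\|\nabla p\|$, we also obtain (\ref{DECAY}).
\end{proof}

We turn to Proposition \ref{P-CONT}. For the rest of this section we assume, to reach a contradiction, that
\begin{equation}
\cT^*<\infty\qquad\text{and}\qquad\int_0^{\cT^*}\|\Dd p\|^2dt<\infty. \label{HYP}
\end{equation}

\subsection{Higher Integrability of the Vertical Velocity}
Let $g=\pp_z^{-1}(v\cdot\nabla\theta)$. It is well defined, since $v\cdot\nabla\theta$ is odd. Let $p_{\leq K}$ be the sum of the vertical modes of $p$ with $n\leq K$. The next lemma, which does not use (\ref{HYP}), says that the high vertical modes of a stably stratified flow contribute little to $g$.

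\begin{lemma}\label{L-g}
For $2\leq r\leq3$ and every integer $K\geq1$, a stably stratified solution satisfies
\[
\big\|\,|g|_z\big\|_{L^r(\TT^2)}\leq CK\big\|\,|\nabla p_{\leq K}|_z^2\big\|_{L^r(\TT^2)}+CK^{-1/3}\big\|\,|\Dd p|_z\big\|_{L^r(\TT^2)},
\]
where $C$ is independent of $K$ and of the solution.
\end{lemma}

\begin{proof}
Fix $x$ and $t$, and let the subscript $z$ indicate Sobolev norms in the vertical variable. Multiplication by $\Phi\in H^1_z$ is bounded on $L^2_z$ and on $H^1_z$, and hence on $H^{1/2}_z$. Therefore
\begin{align*}
\Big|\int_{-H}^Hg\,\Phi_z\,dz\Big|=\Big|\int_{-H}^H\Phi v\cdot\pp_z\nabla p\,dz\Big|&\leq C\|\Phi v\|_{H^{1/2}_z}\|\nabla p\|_{H^{1/2}_z}\\
&\leq C\|\Phi\|_{H^1_z}\|\nabla p\|^2_{H^{1/2}_z}.
\end{align*}
Taking $\Phi=\pp_z^{-1}g$, we get
\[
|g|_z\leq C\sum_{n\geq1}n|\nabla p_n|^2.
\]
The terms with $n\leq K$ add up to at most $CK|\nabla p_{\leq K}|_z^2$. For the others we use (\ref{GN}), (\ref{BDS}) and H\"older's inequality:
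\begin{align*}
\sum_{n>K}n\|\nabla p_n\|_{L^{2r}(\TT^2)}^2&\leq C\sum_{n>K}\frac1n\|\Dd p_n\|_{L^r(\TT^2)}\\
&\leq CK^{-1/r}\Big(\int_{\TT^2}\sum_{n\geq1}|\Dd p_n|^r\,dx\Big)^{1/r}.
\end{align*}
Since $r\geq2$, we have $\sum_n|\Dd p_n|^r\leq C|\Dd p|_z^r$, and the lemma follows.
\end{proof}

Applying $\pp_z^{-1}$ to (\ref{TH}), we obtain
\[
p_t-\kappa\Dd p-\kappa_vp_{zz}-\mathcal A\Dd p=-g,\qquad\mathcal A\phi:=-a\,\pp_z^{-1}\big(N\pp_z^{-1}\phi\big).
\]
For fixed $(x,t)$, the operator $\mathcal A$ acts on the even functions of $z$ with zero mean, and
\[
\int_{-H}^H\psi\,\mathcal A\phi\,dz=a\int_{-H}^HN\,(\pp_z^{-1}\phi)(\pp_z^{-1}\psi)\,dz.
\]
For such functions $\pp_z^{-1}\phi=\int_0^z\phi$, so $|\pp_z^{-1}\phi|^2\leq H|\phi|_z^2$. By Proposition \ref{P-STRAT}, $\mathcal A$ is symmetric and $0\leq\mathcal A\leq\mu$, where $\mu=2a\Theta H$. With $\lambda=\kappa+\mu$, we rewrite the equation as
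\[
p_t-\lambda\Dd p-\kappa_vp_{zz}=h:=(\mathcal A-\mu)\Dd p-g,\qquad|h|_z\leq\mu|\Dd p|_z+|g|_z.
\]

Let $I=(t_0,t_1)$ with $t_1<\cT^*$, so that all the norms below are finite. The solution of the homogeneous equation with the data $p(t_0)\in H^4$ has bounded first and second derivatives. Hence Lemma \ref{L-heat} gives
\begin{equation}
\|\Dd p\|_{Y_r(I)}\leq C_0+\frac{c_r}\lambda\|h\|_{Y_r(I)},\qquad\|\nabla p\|_{Y_q(I)}\leq C_0+C\|h\|_{Y_r(I)}, \label{MR}
\end{equation}
where $C_0$ depends on $p(t_0)$ and $\cT^*$, but not on $t_1$. By Lemma \ref{L-g} and H\"older's inequality,
\[
\|h\|_{Y_r(I)}\leq\big(\mu+CK^{-1/3}\big)\|\Dd p\|_{Y_r(I)}+CK\|\nabla p\|_{Y_4(I)}\|\nabla p\|_{Y_q(I)}.
\]
When we insert (\ref{MR}), the coefficient of $\|h\|_{Y_r(I)}$ on the right-hand side is
\begin{equation}
\frac{c_r}\lambda\big(\mu+CK^{-1/3}\big)+CK\|\nabla p\|_{Y_4(I)}. \label{COEF}
\end{equation}
Since $p$ is bounded, (\ref{GN}) with $r=2$, applied on each horizontal plane, gives
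\begin{equation}
\|\nabla p\|_{L^4}^4\leq C\|\Dd p\|^2. \label{L4}
\end{equation}
So $\nabla p\in Y_4(0,\cT^*)$, by (\ref{HYP}).

We first fix $r\in(2,3]$ such that $c_r\mu<\lambda$. We then take $K$ large, and finally $t_0$ close to $\cT^*$. With these choices (\ref{COEF}) is bounded by a number smaller than $1$, uniformly in $t_1$. Hence $\|h\|_{Y_r(I)}$ stays bounded as $t_1\to\cT^*$, and $\Dd p\in Y_r(0,\cT^*)$. Since $|w|\leq C|\Dd p|_z$, we conclude that
\begin{equation}
w\in L^r\big(\Om\times(0,\cT^*)\big)\quad\text{for some }r>2. \label{WR}
\end{equation}

\subsection{Estimates for the Stratification}
Let $V=|\nabla p|+|\nabla M|$. An integration by parts in $x$ gives
\[
\Big|\frac d{dz}\int_{\TT^2}|\nabla p|^4dx\Big|=4\Big|\int_{\TT^2}\theta\,\nabla\cdot\big(|\nabla p|^2\nabla p\big)dx\Big|\leq C\int_{\TT^2}|\nabla p|^2|\nabla^2p|\,dx.
\]
We integrate this in $z$ and use (\ref{L4}). Since $\nabla M=\int_0^z\nabla p$, we obtain
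\[
\sup_z\|V\|_{L^4(\TT^2)}^4\leq C\|\Dd p\|^2.
\]
Together with (\ref{LADY}), this implies
\begin{equation}
\int_\Om V^2|\phi|^2\leq C\|\Dd p\|\,\|\phi\|\big(\|\phi\|+\|\nabla\phi\|\big). \label{VPHI}
\end{equation}

To absorb the source term in (\ref{EQN}), we introduce
\[
S=1+N+\frac a\kappa\theta^2.
\]
Then $S\geq1$, $0\leq N\leq S$ and $|\nabla N|\leq|\nabla S|+C|\nabla\theta|$. From (\ref{EQN}) and $\mathcal L\theta=-a\Gamma\Dd M$ we get
\[
\mathcal LS+a|\nabla\theta|^2\leq-aN\Dd p-\frac{2a^2\Gamma}\kappa\,\theta\Dd M.
\]
Let $m\geq2$. We multiply by $S^{m-1}$ and integrate by parts:
\begin{align*}
\frac1m\frac d{dt}\int_\Om S^m&+\kappa(m-1)\int_\Om S^{m-2}|\nabla S|^2+a\int_\Om S^{m-1}|\nabla\theta|^2\\
&\leq a\int_\Om\nabla p\cdot\nabla(NS^{m-1})+\frac{2a^2\Gamma}\kappa\int_\Om\nabla M\cdot\nabla(\theta S^{m-1})\\
&\leq C\int_\Om V\big(|\nabla S|+|\nabla\theta|\big)S^{m-1}.
\end{align*}
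By Young's inequality, the last integral is absorbed by the left-hand side, up to the term $C\int_\Om V^2S^m$. We estimate this term by (\ref{VPHI}) with $\phi=S^{m/2}$, and find
\[
\frac d{dt}\|S^{m/2}\|^2+\frac\kappa2\|\nabla S^{m/2}\|^2\leq C\big(1+\|\Dd p\|^2\big)\|S^{m/2}\|^2.
\]
Gronwall's inequality and (\ref{HYP}) yield
\begin{equation}
N\in L^\infty(0,\cT^*;L^m)\ \text{ for all }m<\infty,\qquad\nabla S\in L^2(0,\cT^*;L^2). \label{NM}
\end{equation}

\subsection{Higher Order Estimates}
By (\ref{WR}), (\ref{NM}) and H\"older's inequality, $wN\in L^2(0,\cT^*;L^2)$. We test (\ref{TH}) with $-\Dd\theta$ and use (\ref{VPHI}) with $\phi=\nabla\theta$. This gives
\[
\frac d{dt}\|\nabla\theta\|^2+\kappa\|\Dd\theta\|^2\leq C\|wN\|^2+C\|\Dd p\|^2\|\nabla\theta\|^2.
\]
Hence $\Dd\theta\in L^2(0,\cT^*;L^2)$. Since $\theta$ is bounded, (\ref{GN}) implies
\begin{equation}
\nabla\theta\in L^4\big(\Om\times(0,\cT^*)\big). \label{TH4}
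\end{equation}

Next we use (\ref{HOR}) with $s=1$, so that $W_i=\pp_i\Dd M$. Its first term is nonnegative. By (\ref{POIN}),
\[
|v|\leq C|\nabla\theta|_z,\qquad|w|\leq C|\Dd p|_z,\qquad|W_i|\leq C|\nabla\Dd p|_z.
\]
In each of the other terms we bound $v$, $w$ or $W_i$ in this way, and we apply the Cauchy--Schwarz inequality in $z$ to the two remaining factors. Using (\ref{LADY}), we get
\begin{align*}
\frac12\frac d{dt}\|\Dd p\|^2+\kappa\|\nabla\Dd p\|^2&\leq C\int_{\TT^2}|\nabla\theta|_z\,|\nabla^2p|_z\,|\nabla\Dd p|_z\,dx\\
&\leq C\|\nabla\theta\|_{L^4}\|\Dd p\|^{1/2}\|\nabla\Dd p\|^{3/2}\\
&\leq\frac\kappa2\|\nabla\Dd p\|^2+C\|\nabla\theta\|_{L^4}^4\|\Dd p\|^2.
\end{align*}
Recall that $E_1=\|\theta_z\|^2+\|\Dd p\|^2$ and $G_1=\|\nabla N\|^2+\|\nabla\Dd p\|^2$. From Gronwall's inequality, (\ref{TH4}) and (\ref{NM}) we conclude that
\begin{equation}
E_1\in L^\infty(0,\cT^*),\qquad G_1\in L^1(0,\cT^*). \label{E1}
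\end{equation}

Finally, we take $s=2$ in (\ref{VERT}) and (\ref{HOR}). Define the following functions on $\TT^2$:
\[
A_1=1+|D^2p|_z,\qquad A_2=|D^3p|_z,\qquad B=|\nabla D^3p|_z.
\]
By (\ref{LADY}) and (\ref{EQUIV}),
\begin{gather*}
\|A_1\|_{L^4(\TT^2)}^4\leq C+CE_1(E_1+G_1),\qquad\|A_2\|_{L^4(\TT^2)}^4\leq CE_2(E_2+G_2),\\
\|B\|_{L^2(\TT^2)}^2\leq CG_2.
\end{gather*}
We claim that every term of (\ref{VERT}) and (\ref{HOR}), apart from $a(NW_i,W_i)\geq0$, is bounded by $C\int_{\TT^2}A_1A_2B\,dx$.

The right-hand side of (\ref{VERT}) is
\[
\big(2v_z\cdot\nabla\theta_z+v_{zz}\cdot\nabla\theta+w_{zz}N,\theta_{zz}\big)+2a(\Dd p,\theta_{zz}^2).
\]
By (\ref{POIN}), $|\nabla\theta_z|+|v_{zz}|+|w_{zz}|\leq CB$. Also $|v_z|_z+|\nabla\theta|_z+|N|_z\leq CA_1$ and $|\theta_{zz}|_z\leq A_2$. This takes care of the first inner product. The second term equals $-4a(\nabla p\cdot\nabla\theta_{zz},\theta_{zz})$, where $|\nabla p|\leq CA_1$ and $|\nabla\theta_{zz}|_z\leq B$.

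In (\ref{HOR}) we have $|W_i|+|\pp_zW_i|_z\leq CB$. The terms containing $W_i$ itself have as their other factors a second and a third derivative of $p$, so they obey the claim. The terms containing $\pp_zW_i$ have as their other factors
\[
v\cdot\nabla\pp_i^2p,\qquad\pp_iw\,\pp_i\theta,\qquad w\,\pp_i^2\theta.
\]
For these we use $|v|+|w|\leq CA_1$ and $|\pp_iw|\leq CA_2$. The claim is proved.

It follows that
\begin{align*}
\frac12\frac{dE_2}{dt}+\kappa G_2&\leq C\|A_1\|_{L^4(\TT^2)}E_2^{1/4}(E_2+G_2)^{1/4}G_2^{1/2}\\
&\leq\frac\kappa2G_2+C\|A_1\|_{L^4(\TT^2)}^4E_2.
\end{align*}
By (\ref{E1}) and Gronwall's inequality, $E_2\in L^\infty(0,\cT^*)$ and $G_2\in L^1(0,\cT^*)$. Applying (\ref{EMB}) to $D^2p$, we have $L^2\leq C(1+E_2+G_2)$. So $L^2$ is integrable on $(0,\cT^*)$, which contradicts (\ref{BKM}). This proves Proposition \ref{P-CONT}, and with it Theorem \ref{T-MAIN}.

\section{Convergence}\label{S-5}

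We now remove the vertical friction from Salmon's model (\ref{EQ-1}), (\ref{EQ-S}), (\ref{EQ-3}), (\ref{EQ-4}). Quantities with the superscript $\delta$ belong to this model, and those without it belong to the hydrostatic model.

\begin{theorem}\label{T-CONV}
Let $f_0\in\mathbb R$, $s\geq3$, and let $\theta_0\in X^s_0$ be stably stratified. Let $\theta$ be the strong solution for $\delta=0$, and let $\cT<\cT^*$. Then there are $\delta_0>0$ and $C_1$, depending on $\theta_0$ and $\cT$, with the following property. For $0<\delta\leq\delta_0$, system (\ref{TH})--(\ref{DEF}) has a unique strong solution $\theta^\delta$ on $[0,\cT]$ with the data $\theta_0$, and
\[
\sup_{0\leq t\leq\cT}\Big(\|\theta^\delta-\theta\|+\|v^\delta-v\|\Big)+\|w^\delta-w\|_{L^2(0,\cT;L^2)}\leq C_1\delta.
\]
Under the hypotheses of Theorem \ref{T-MAIN}, this holds for every $\cT>0$.
\end{theorem}

\begin{proof}
In this proof $C$ may depend on $\theta_0$ and $\cT$. We compare $\theta^\delta$ with
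\[
\theta^{(2)}=\theta+\delta w=(\pp_z^2+a\delta\Dd)M.
\]
The relations (\ref{DEF}) with the parameter $\delta$ assign to $\theta^{(2)}$ exactly the hydrostatic fields $M,p,v,w$. Therefore $\theta^{(2)}$ solves Salmon's model with the source
\[
Q=\delta\mathcal Lw=\delta\big(v\cdot\nabla w+ww_z-a\Dd\pp_z^{-2}F\big),\qquad F=v\cdot\nabla\theta+wN.
\]
Since $v,w,F\in C([0,\cT];H^2)$, we have $\|Q\|\leq C\delta$. The difference $\tilde\theta=\theta^\delta-\theta^{(2)}$ equals $-\delta w$ at $t=0$. So $E_0(\tilde\theta(0))\leq C\delta^2$, by (\ref{EQUIV}).

Let $\Lambda=\sup_{[0,\cT]}L(\theta)$. Let $t_\delta$ be the supremum of the times $t\leq\cT$ such that $\theta^\delta$ exists on $[0,t]$ and satisfies
\begin{equation}
N^\delta\geq-N_*/2,\qquad L(\theta^\delta)\leq\Lambda+1. \label{BOOT}
\end{equation}
As $\delta\to0$, we have $p^\delta(0)\to p(0)$ in $H^4$. Hence $t_\delta>0$ for small $\delta$, by Theorem \ref{T-LOC}. On $[0,t_\delta)$, estimates (\ref{TAME}) and (\ref{EQUIV}) give $E_s(\theta^\delta)\leq C$, and (\ref{STAB}) gives
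\[
\sup_{[0,t_\delta)}E_0(\tilde\theta)+\int_0^{t_\delta}G_0(\tilde\theta)\,dt\leq C\delta^2.
\]
Since $\tilde M=M^\delta-M$, it follows that
\begin{equation}
\sup_{[0,t_\delta)}\Big(\|\theta^\delta-\theta\|+\|p^\delta-p\|_{H^1}\Big)+\|w^\delta-w\|_{L^2(0,t_\delta;L^2)}\leq C\delta. \label{RATE}
\end{equation}
We interpolate (\ref{RATE}) with the uniform bounds for $\theta^\delta$ in $H^3$ and for $p^\delta$ in $H^4$:
\begin{align*}
\|D(\theta^\delta-\theta)\|_{L^\infty}+\|D^2(p^\delta-p)\|_{L^\infty}&\leq C\|\theta^\delta-\theta\|_{H^{11/4}}+C\|p^\delta-p\|_{H^{15/4}}\\
&\leq C\delta^{1/12}.
\end{align*}
Recall that $N\geq0$. For small $\delta$ we thus have $N^\delta\geq-N_*/4$ and $L(\theta^\delta)\leq\Lambda+\frac12$ on $[0,t_\delta)$. By Theorem \ref{T-LOC}, the solution extends beyond $t_\delta$. If $t_\delta<\cT$, then (\ref{BOOT}) would persist for a short time after $t_\delta$, which is impossible. Hence $t_\delta=\cT$, and (\ref{RATE}) is the desired estimate. Uniqueness follows from (\ref{STAB}).
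\end{proof}

\section{Blow-up Criterion}\label{S-6}

We return to the case $\delta=0$. When (\ref{ROT}) fails, we are not able to control the right-hand side of (\ref{KE}) for large data. The following result shows that a singularity, if there is one, must be visible in a fixed finite number of vertical modes.

\begin{theorem}\label{T-BLOW}
Let $f_0\in\mathbb R$ be arbitrary. There are an integer $K$ and a number $c_*>0$, depending only on the parameters of the model, such that the following holds for all stably stratified $\theta_0\in X^s_0$ with $s\geq3$.

(i) If $\cT^*<\infty$, then
\[
\sum_{n=1}^K\int_0^{\cT^*}\|\nabla p_n\|_{L^4(\TT^2)}^4\,dt=\infty.
\]

(ii) If $\|v(0)\|\leq c_*$, then $\cT^*=\infty$.
\end{theorem}

\begin{proof}
The right-hand side of (\ref{KE0}) equals $(g,\Dd p)$. We estimate it by Lemma \ref{L-g} with $r=2$, and we choose $K$ so large that $CK^{-1/3}\leq\kappa/2$. Since $N\geq0$, we obtain
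\begin{equation}
\frac d{dt}\|\nabla p\|^2+\kappa\|\Dd p\|^2\leq CK\big\|\,|\nabla p_{\leq K}|_z\big\|_{L^4(\TT^2)}^2\|\Dd p\|. \label{LOW}
\end{equation}
If the sum in (i) is finite, then (\ref{LOW}) and Young's inequality give $\int_0^{\cT^*}\|\Dd p\|^2dt<\infty$. By Proposition \ref{P-CONT}, this is impossible when $\cT^*<\infty$. This proves (i).

By (\ref{LADY}), the right-hand side of (\ref{LOW}) is at most $C_2\|\nabla p\|\,\|\Dd p\|^2$, where $C_2$ depends only on the parameters. Choose $c_*$ so that $\|v(0)\|\leq c_*$ implies $C_2\|\nabla p(0)\|\leq\kappa/2$. By a continuity argument, $\|\nabla p\|$ is then nonincreasing, and
\[
\frac\kappa2\int_0^{\cT^*}\|\Dd p\|^2dt\leq\|\nabla p(0)\|^2.
\]
Proposition \ref{P-CONT} gives (ii).
\end{proof}

\begin{remark}
The smallness in (ii) concerns only the kinetic energy. No bound on the derivatives of the temperature is imposed. We do not know whether large three-dimensional solutions can blow up when (\ref{ROT}) is violated.
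\end{remark}

\end{document}
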